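\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rmk}{Remark}

\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\renewcommand{\hom}{\operatorname{Hom}}
\newcommand{\map}{\operatorname{Map}}

\begin{document}

\title[Symmetry groups of four-manifolds with $b_1>0$]{Symmetry groups of four-manifolds with positive first Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all Betti numbers with $b_1>0$ and $\chi\ne0$, we determine which finite groups act effectively, locally linearly and homologically trivially on a closed orientable four-manifold with torsion-free homology. Each such group embeds in $S^1\times S^1$ if $\chi>0$, and in $SO(3)$ if $\chi<0$. This corrects and extends a theorem stated by McCooey, and decides his conjecture on the $2$-rank.

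With no assumption on $H_1$, we also prove the conjecture of Hambleton and Pamuk that the $p$-rank of such a group is at most two for odd $p$.
\end{abstract}
\maketitle

\section{Introduction}

A finite group which acts effectively, locally linearly and homologically trivially on a closed four-manifold $M$ with $H_1(M)=0$ and $b_2(M)\ge3$ is abelian of rank at most two. This theorem of McCooey~\cite{MM2} settled a conjecture of Edmonds~\cite{Actions}. In~\cite{MM3}, McCooey took up the case in which $H_1(M)$ is free abelian and nonzero. The main theorem stated there is that, when $\chi(M)\ne0$ and $b_2(M)\ne0,2$, every such group of $2$-rank at most one is cyclic. He conjectured that the condition on the $2$-rank can be dropped.

That statement is false. Hambleton and Pamuk~\cite{HP} found a counterexample to the collapse result on which it rests, and the conclusion fails as well. The spin of $(S^1\times S^2)\#(S^1\times S^2)$ has $H_1=\bz^2$, $b_2=4$ and $\chi=2$, and it carries an effective action of $T^2$, hence a homologically trivial action of $C_3\times C_3$ (Example~\ref{exTorus}). We replace the statement by a complete classification, with no condition on the $2$-rank and no exclusion of $b_2=0,2$.

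\begin{thm}[Main Theorem]\label{Main}
Let $b_1\ge1$ and $b_2\ge0$ be integers with $2-2b_1+b_2\ne0$. A finite group admits an effective, locally linear, homologically trivial action on some closed, connected, orientable topological four-manifold $M$ with $H_1(M)\cong\bz^{b_1}$ and $b_2(M)=b_2$ if and only if it is
\begin{enumerate}
\item abelian of rank at most two, when $b_2\ge2b_1$;
\item cyclic, when $b_2<2b_1$ and $b_2$ is odd;
\item isomorphic to a subgroup of $SO(3)$, when $b_2<2b_1$ and either $b_2=0$, or $b_2=2$ and $b_1$ is even;
\item cyclic or $C_2\times C_2$, in all remaining cases.
\end{enumerate}
Every group listed is realized by a smooth action.
\end{thm}

Thus, among Betti numbers with $b_2\ne0,2$ and $\chi\ne0$, the theorem of~\cite{MM3} holds exactly for those with $b_2<2b_1$. In that range the conjecture holds exactly when $b_2$ is odd. Our second result allows arbitrary torsion in $H_1$.

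\begin{thm}\label{Rank}
Let $M$ be a closed, connected, orientable topological four-manifold with $\chi(M)\ne0$, and let $p$ be an odd prime. Then $(C_p)^3$ has no effective, locally linear, homologically trivial action on $M$.
\end{thm}

This was conjectured by Hambleton and Pamuk~\cite{HP}, who proved it for pseudofree actions.

Several ingredients come from earlier work. The comparison of the equivariant cohomology of $M$ with that of a fixed set, and the homological independence of fixed surfaces, are due to Edmonds~\cite{Aspects}. Letting a centralizer act on the spectral sequence goes back to Assadi~\cite{Assadi} and is refined in~\cite{MM3}. The reduction to minimal nonabelian groups is that of~\cite{MM2}. Equivariant maps to the circle and lifts of finite group actions to line bundles are used, for Jordan-type theorems, in~\cite{Mundet, MS}.

What is needed in addition is a substitute for collapse. Whatever the differentials may be, the image of $H^1(M)$ in the mod $p$ cohomology of the fixed set of $C_p$ turns out to be Lagrangian. This image also comes from the orbit space, so a fixed surface of large genus can have almost no symmetry. For $C_2\times C_2$ that is not quite enough, and we supplement it by showing that squares of line bundles descend to the orbit space.

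Section~\ref{Background} recalls the tools and constructs all the actions in Theorem~\ref{Main}. Section~\ref{Differentials} treats the spectral sequence of a group of prime order. In Section~\ref{RankTwo} we study the symmetries of fixed surfaces and apply the results to groups of rank two. Section~\ref{RankThree} excludes rank three and proves Theorem~\ref{Rank}. Section~\ref{Nonabelian} deals with nonabelian groups and completes the proof of the main theorem.

Throughout, $M$ is a closed, connected, oriented topological four-manifold with $\chi(M)\ne0$. The finite group $G$ acts on it effectively, locally linearly, and trivially on $H_*(M;\bz)$, hence by duality on $H^*(M;\bz)$. Coefficients are integral unless shown, and $\bz_p=\bz/p\bz$. We write $b_i=b_i(M)$, and $N(P)$ for the normalizer of a subgroup $P$ in $G$.

\section{Background and examples}\label{Background}

We use the following standard facts (see \cite{Bredon, tomDieck} and \cite[\S2]{MM3}).
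\begin{enumerate}
\item Isotropy groups embed in $SO(4)$. For $g\ne1$, the set $M^g$ is a finite disjoint union of points and closed surfaces, and the Lefschetz theorem gives $\chi(M^g)=\chi(M)$. In particular $M^g\ne\emptyset$. For a $p$-group $E\subset G$ we have $\chi(M^E)\equiv\chi(M)\pmod p$.
\item If $S$ is a surface in some $M^g$, its pointwise stabilizer $K_S$ acts faithfully by rotations on a normal plane, so it is cyclic. If $|K_S|>2$, then $S$ is orientable, and an element preserving $S$ centralizes or inverts $K_S$ according as it preserves or reverses the orientation of $S$.
\item For $H\subset G$ there is a multiplicative spectral sequence
$$E_2^{i,j}=H^i(H;H^j(M))\Rightarrow H_H^{i+j}(M),$$
natural in $H$. If $H$ has a fixed point, no differential hits row $0$. If $P$ has prime order, then $H^n_P(M)\cong H^n(M^P\times BP)$ for $n>4$.
\item Let $Z\subset M$ be a finite $H$-invariant set, possibly empty. The group $H^4_c((M\setminus Z)/H)$ is generated by a class supported in a small ball of free orbits. So its image in $H^4_c(M\setminus Z)\cong H^4(M)=\bz$ is $|H|\bz$.
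\end{enumerate}

\begin{lem}\label{H1}
Let $H\subset G$, and let $\Gamma=\map(M,S^1)$. Every class in $H^1(M)$ is pulled back from $M/H$, and $\Gamma/\Gamma^H$ is a real vector space.
\end{lem}
\begin{proof}
Consider the exact sequence of $H$-modules
$$0\to\map(M,\br)/\br\to\Gamma/S^1\to H^1(M)\to0.$$
The first term is a real vector space, so it has no higher cohomology. Hence every class in $H^1(M)$ is represented by a map $f$ with $f\circ g=\lambda_gf$ for all $g\in H$, where the $\lambda_g$ are constants. Since $g$ has a fixed point, $\lambda_g=1$. It follows that $\Gamma/\Gamma^H\cong\map(M,\br)/\map(M,\br)^H$.
\end{proof}

We now construct the actions in Theorem~\ref{Main}; corners are to be rounded equivariantly. The first three examples are classical (compare \cite{OR, Pao, MP}). In each of them a connected group acts, so its finite subgroups act trivially on homology.

\begin{ex}\label{exCircle}
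Both $S^1\times S^3$ and $\bc P^2$ have semifree circle actions with a fixed surface. Connected sums at points of these surfaces give circle actions realizing every pair $(b_1,b_2)$.
\end{ex}

\begin{ex}\label{exTorus}
Rotation of $S^2$ gives a circle action on $S^1\times S^2$. Taking sums at fixed points gives one on the connected sum of $b_1$ copies. Remove an invariant open ball around a fixed point, call the result $Y$, and put
$$M=\partial(Y\times D^2)=(Y\times S^1)\cup(S^2\times D^2).$$
Then $\pi_1(M)$ is free of rank $b_1$ and $\chi(M)=2$, so $b_2=2b_1$. The circle actions on $Y$ and $D^2$ combine to an effective $T^2$-action with two fixed points. Repeated blowing up at fixed points realizes every $b_2\ge2b_1$.
\end{ex}

Before blowing up, the diagonal subgroup $C_p\subset T^2$ has just two fixed points. So pseudofree actions with $b_1>0$ and $\chi\ne0$ do exist, contrary to \cite[\S3]{MM3} and the abstract of~\cite{Mishra}.

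\begin{ex}\label{exSO3}
If $\Sigma$ is a disk with $b_1$ holes, then $SO(3)$ acts on $\partial(\Sigma\times D^3)=\#_{b_1}(S^1\times S^3)$, which has $b_2=0$. It also acts on the product of $S^2$ with a closed orientable surface, which realizes $b_2=2$ with any even $b_1$.
\end{ex}

\begin{ex}\label{exKlein}
Given $n\ge1$ and $j\ge0$, we realize $C_2\times C_2$ with $b_1=n+j$ and $b_2=2j$. Let $\Sigma$ be a disk with $n$ holes, and let $\lambda$ be a real line bundle over $\Sigma$ which is nontrivial on some boundary circle. Choose $j$ disjoint interior curves parallel to that circle. Over each, the vectors of length $1/2$ form a single closed curve. Let $Y$ be the unit disk bundle $D(\lambda)$ with thin open tubes around these $j$ curves removed, the tubes being invariant under $\tau=-1$.

The curves are parallel into the boundary. So $Y$ is homotopy equivalent to $D(\lambda)$ with $j$ tori attached along longitudes. Hence $\chi(Y)=\chi(\Sigma)$ and $H_1(Y)=H_1(\Sigma)\oplus\bz^j$, where $\bz^j$ is generated by meridians. The involution $\tau$ fixes $\Sigma$ and acts on each torus by a translation, so it is trivial on $H_1(Y)$.

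Let $W\to Y$ be the disk bundle of the pullback of $\lambda\oplus\br$, and put $M=\partial W$. Then $W$ is an orientable five-dimensional handlebody with handles of index at most two. Hence $H_1(M)=H_1(Y)=\bz^{n+j}$ and $\chi(M)=2\chi(\Sigma)=2-2n$, which gives $b_2=2j$.

In the coordinates $(z,u,v)\in\lambda\oplus\lambda\oplus\br$, let $C_2\times C_2$ act on $W$ by changing an even number of signs. The action preserves orientation and is trivial on $H_1(M)$, hence on $H_3(M)$. The fixed set in $W$ of each involution $g$ is a compact three-manifold of Euler characteristic $\chi(\Sigma)$, so $\chi(M^g)=\chi(M)$. By the Lefschetz theorem $g$ has trace $b_2$ on $H_2(M)$, so it is trivial there too.
\end{ex}

\section{Differentials in the spectral sequence}\label{Differentials}

Let $P\subset G$ have prime order $p$, let $F=M^P$, and let $\alpha$ generate $H^2(P)$. The cochain complex of $BP$ is equivalent to the sum of $\bz$ and the complexes $\bz\xrightarrow{p}\bz$ in degrees $2j-1,2j$ for $j\ge1$. So the K\"unneth theorem gives identifications, equivariant for the centralizer of $P$,
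$$H^5_P(M)=H^1(F;\bz_p),\qquad H^6_P(M)=\ca:=H^0(F;\bz_p)\oplus H^2(F;\bz_p).$$
Under them $y\times\alpha^j$ corresponds to the reduction of $y$ mod $p$.

The groups $H^0(M)$, $H^1(M)$ and $H^4(M)$ are torsion-free, so rows $0$, $1$ and $4$ of the spectral sequence vanish in odd columns. Thus $H^1(F;\bz_p)$ has a three-step filtration, coming from rows $1$, $2$ and $3$. Its bottom term is $\alpha^2H^1_P(M)$, which is
$$L=\operatorname{im}\bigl(H^1(M;\bz)\to H^1(F;\bz_p)\bigr).$$
Likewise $\ca$ has a filtration $\ca_0\subset\ca_2\subset\ca_3\subset\ca$, with $\ca_j$ coming from rows at most $j$. The bottom term $\ca_0$ consists of the constant functions. For a component $F_0$ of $F$, let $T(F_0)\cong\bz_p$ be its top-dimensional cohomology, regarded as a subspace of $\ca$.

\begin{lem}\label{Filtration}
The centralizer of $P$ acts trivially on the successive quotients of both filtrations. There is a homomorphism $\phi:\ca\to\bz_p$ with kernel $\ca_3$ such that $\phi(\alpha\zeta)=\lan\zeta|_M,[M]\ran \bmod p$ for all $\zeta\in H^4_P(M)$. It is nonzero on every $T(F_0)$.
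\end{lem}
\begin{proof}
The centralizer acts on the Borel fibration, covering the identity of $BP$, and it is trivial on $E_2$. For $x\in F_0$, the Thom class $\theta_x\in H^4_P(M,M\setminus x)$ restricts to the generator of $H^4(M)$. So row $4$ survives, and we take $\phi$ to be the projection to $E_\infty^{2,4}=\bz_p$. The restriction of $\alpha\theta_x$ to $F\times BP$ comes from the pair $(F,F\setminus x)$. It therefore lies in $T(F_0)$, and $\phi(\alpha\theta_x)=1$.
\end{proof}

\emph{From now on, except in the proof of Theorem~\ref{Rank}, we assume that $H_1(M)\cong\bz^{b_1}$ with $b_1\ge1$.} Then $H^*(M)$ is torsion-free. In the spectral sequence of $G$, the differential
$$d_2:H^2(M)\to H^2(G;H^1(M))=\hom(G,H^1(M)\otimes\bq/\bz)$$
amounts to a homomorphism
$$\Delta:G\to\hom(H^2(M),H^1(M)\otimes\bq/\bz)\cong(\bq/\bz)^{b_1b_2}.$$
Its kernel contains the commutator subgroup $G'$. Let $r(P)$ be the dimension of the image of $d_2:H^2(M)\to H^1(M;\bz_p)$ in the spectral sequence of $P$. By naturality, $r(P)=0$ if and only if $P\subset\ker\Delta$.

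\begin{prop}\label{Lagrangian}
Let $r=r(P)$.
\begin{enumerate}
\item $\dim H^1(F;\bz_p)=2(b_1-r)$ and $\dim\ca=b_2+2-2r$.
\item $\ker\phi=\ca_2=\alpha^2H^2_P(M)$. If $r=0$, every class in $H^2(M)$ lifts to $H^2_P(M)$.
\item The form $(y,y')\mapsto\phi(yy')$ on $H^1(F;\bz_p)$ is nondegenerate, and $L=L^\perp$.
\end{enumerate}
\end{prop}
\begin{proof}
All odd columns vanish, so $\ca_2=\ca_3$ and the odd differentials are zero. No differential leaves row $4$ or hits row $0$. This leaves only $d_2$, from row $3$ to row $2$ and from row $2$ to row $1$. For $c\in H^2(M)$ and $u\in H^3(M)$ we have $0=d_2(cu)=d_2(c)u+c\,d_2(u)$. So the two maps are adjoint up to sign, and both have rank $r$.

Hence $E_\infty^{4,1}=L$ and $E_\infty^{2,3}$ have dimension $b_1-r$, while $E_\infty^{6,0}$, $E_\infty^{4,2}$ and $E_\infty^{2,4}$ have dimensions $1$, $b_2-2r$ and $1$. Moreover, a class $c\in H^2(M)$ with $d_2c=0$ lifts to $H^2_P(M)$. This proves (1) and (2).

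By Lemma~\ref{Filtration}, the form in (3) is on each surface a nonzero multiple of the cup product form, so it is nondegenerate. For $x,y\in H^1_P(M)=H^1(M)$, the class $\alpha^2xy$ lies in $\ker\phi$. Thus $L$ is isotropic, and it has half the dimension.
\end{proof}

\begin{rmk}
In \cite[Proposition 3.1]{MM3} it is claimed that $r$ is always zero. The proof infers $d_2u=0$ from $d_2(u)v=0$, where $u\in H^3(M)$ and $v\in H^1(M)$, but multiplication by $v$ need not be injective. In Example~\ref{exTorus}, a rotation of $D^2$ has fixed set $S^2$, so $r=b_1$.
\end{rmk}

Part (1) below is the analogue of \cite[2.5]{Aspects}, and part (5) is a form of Arnold's lemma on involutions. In both cases we include the short proof.

\begin{cor}\label{Components}
Let $S$ be a surface in $F$.
\begin{enumerate}
\item Any set of surfaces in $F$ which omits some component of $F$ is linearly independent in $H_2(M;\bz_p)$.
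\item Let $k\in N(P)$. If $kS\ne S$, then $F=S\sqcup kS$. If $S$ is orientable and $k$ reverses its orientation, then $F=S$.
\item If $k$ centralizes $P$ and preserves $S$, it fixes every isolated point of $F$.
\item If $k\in\ker\Delta$ has order $p$, preserves $S$ and acts freely on it, then $F=S$.
\item If $p=2$ and $c\in H^2(M)$, then $\lan c^2,[M]\ran\equiv\sum\lan c,[S']\ran\pmod2$, the sum being over all surfaces $S'\subset F$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Let $F'$ be the union of the given surfaces, and let $F_0$ be an omitted component. Any $y\in H^2(F';\bz_p)$ can be moved into $\ker\phi=\alpha^2H^2_P(M)$ by adding an element of $T(F_0)$. So $H^2(M)\to H^2(F';\bz_p)$ is onto.

(2) In the first case $[kS]=\pm[S]$. In the second, $[S]=-[S]$ in the torsion-free group $H_2(M)$. Now apply (1).

(3) Let $x$ be isolated, with characteristic function $1_x$. Choose $t\in T(S)$ with $a=1_x+t\in\ca_2$. Then $k^*a-a$ is a constant function which vanishes on $S$. So $k^*1_x=1_x$.

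(4) Every $c\in H^2(M)$ lifts to $H^2_{\lan k\ran}(M)$, so $c|_S$ is pulled back from $S/\lan k\ran$. Hence $[S]=0$ in $H_2(M;\bz_p)$, and (1) applies.

(5) Let $P=\lan h\ran$, and let $\eta$ be a complex line bundle with $c_1(\eta)=c$. The bundle $\eta\oplus h^*\eta$ is naturally $P$-equivariant. Its equivariant Chern class $c_2$ restricts to $c^2$ on $M$, and to $c|_F(c|_F+\alpha)=\alpha c|_F$ on $F\times BP$. Now compute $\phi(\alpha c_2)$ in both ways, using Lemma~\ref{Filtration}.
\end{proof}

\section{Fixed surfaces and groups of rank two}\label{RankTwo}

Let $S$ be a surface in $M^P$, and let $H\subset G$ preserve $S$. Write $Q=H/(H\cap K_S)$ and $B=S/Q$, and put
$$U=\operatorname{im}\bigl(H^1(B;\bz)\to H^1(S;\bz_p)\bigr).$$
By Lemma~\ref{H1}, $U$ contains the projection $L_S$ of $L$ to $H^1(S;\bz_p)$. We shall use the following observation:
\begin{equation}\label{Full}
\text{if $U=H^1(S;\bz_p)$, then $S$ is orientable, and $Q=1$ when $\chi(S)<0$.}
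\end{equation}
Indeed, in this case $2-\chi(S)\le b_1(B)\le b_1(S)$. So $S$ is orientable and $Q$ acts trivially on $H^1(S;\bq)$, whereas a finite group of symmetries of a surface of genus at least two acts faithfully there. Nothing in this paragraph requires $H_1(M)$ to be torsion-free.

\begin{lem}\label{Surface}
In this situation:
\begin{enumerate}
\item $U^\perp\subset U$ for the cup product form. Hence $\dim U\ge1-\chi(S)/2$, and $S$ is not $\br P^2$.
\item If $\chi(S)<0$, then $|Q|\le2$. If also $p$ is odd and $Q\ne1$, then $Q$ reverses orientation.
\item If $\chi(S)=0$ and $Q$ contains no reflection, then $Q$ acts freely and $\dim\hom(Q,\bz_p)\le1$.
\item If some element of $N(P)$ moves $S$, then $S$ is orientable, and $Q=1$ when $\chi(S)<0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A class in $H^1(S;\bz_p)$ orthogonal to $L_S$ lies in $L^\perp=L$, hence in $L_S$. So $U^\perp\subset L_S^\perp\subset L_S\subset U$. For $\br P^2$ we would have $U=0$ and $U^\perp\ne0$.

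(2) The Riemann--Hurwitz formula gives $\chi(S)\le|Q|\chi(B)$. If $B$ is nonorientable or has boundary, then $\dim U\le b_1(B)=1-\chi(B)$. By (1), $2\chi(B)\le\chi(S)<0$, and so $|Q|\le2$.

Now let $B$ be closed and orientable, and let $\gamma\ge2$ and $\gamma'$ be the genera of $S$ and $B$. Then $\gamma\le\dim U\le2\gamma'$. If $p\nmid|Q|$, the cup product is nondegenerate on $U$, so $Q=1$ by (1) and \eqref{Full}. This gives the last assertion of (2), once we know that $|Q|\le2$.

Suppose $|Q|\ge3$. Then $4\gamma'-2\ge2\gamma-2\ge|Q|(2\gamma'-2)$, so $\gamma'\le2$. If $\gamma'=2$, then $\gamma=4$, $|Q|=3=p$, and the action is free. Pullback on $H^1(B;\bz_3)$ then has a kernel, so $\dim U\le3<\gamma$, which is impossible. If $\gamma'=1$, then $\gamma=2$ and the total ramification is $2$. Each branch point contributes at least $|Q|/2$, so there is just one, and $|Q|\le4$. But an abelian cover of a closed orientable surface cannot have exactly one branch point.

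(3) Since $U\ne0$, we have $b_1(B)>0$, and so $\chi(B)\le0$. Then $\chi(S)=|Q|\chi(B)=0$. Hence no element of $Q$ has an isolated fixed point, and the action is free. The map $H^1(B;\bz_p)\to H^1(S;\bz_p)$ is nonzero, its domain has dimension at most two, and its kernel is $\hom(Q,\bz_p)$.

(4) Here $M^P=S\sqcup kS$, and $k$ acts trivially on $L$. So $L$ injects into $H^1(S;\bz_p)$. The dimensions agree, so $U\supset L_S=H^1(S;\bz_p)$, and \eqref{Full} applies.
\end{proof}

We turn to subgroups $C_p\times C_p$. At a fixed point, the local representation is of one of two kinds. It may be a sum of two planes, each fixed by a subgroup of order $p$, and then the fixed point is isolated. Otherwise $p=2$, it is the sum of the four real characters, and the point lies on a fixed circle.

\begin{lem}\label{Circles}
Let $V\cong C_2\times C_2$ be a subgroup of $G$, and let $1\ne h\in V$. Suppose that a surface $S\subset M^h$ contains a circle of $M^V$. Then $M^V\subset S$, and $M^V$ has no isolated points.
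\end{lem}
\begin{proof}
Let $\theta\in H^2_V(M;\bz_2)$ be the image of the equivariant Thom class of $S$, and let $\beta\theta\in H^3_V(M)$ be its integral Bockstein. This class vanishes on $M$, because $H^3(M)$ is torsion-free. Also $H^1(V;H^2(M))=0$. Hence
$$\beta\theta=\mu+\textstyle\sum\alpha_ix_i,\qquad\mu\in H^3(V),\quad\alpha_i\in H^2(V),\quad x_i\in H^1_V(M).$$
Since $H^1(V)=0$, the restriction of $\beta\theta$ to every fixed point is $\mu$.

At a fixed point off $S$, the class $\theta$ restricts to zero. At a fixed point of $S$, it restricts to $w_2$ of the normal representation. At an isolated fixed point this is a square $a^2$, with $a\in H^1(V;\bz_2)$, and $\beta(a^2)=0$. On a fixed circle it is a product $ab$ of independent classes, and $\beta(ab)\ne0$. So $\mu\ne0$, and every fixed point lies on a circle in $S$.
\end{proof}

\begin{lem}\label{Bundles}
Let $E\subset G$ be an elementary abelian $2$-group, and let $\eta$ be a complex line bundle on $M$. There are an alternating bimultiplicative form $\kappa:E\times E\to\{\pm1\}$ and lifts $\rho(g)$ of the elements $g\in E$ to $\eta^2=\eta\otimes\eta$ such that:
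\begin{enumerate}
\item $\rho(gk)=\kappa(g,k)\rho(g)\rho(k)$;
\item $\rho(g)$ is the identity over $M^g$;
\item for each $g$, some isomorphism $\eta^2\cong\eta\otimes g^*\eta$ carries $\rho(g)$ to the interchange of the factors.
\end{enumerate}
Consequently $\kappa$ is trivial on every subgroup which has a fixed point. If $\kappa$ is trivial on $E$, then $(\eta^2,\rho)$ is pulled back from $M/E$.
\end{lem}
\begin{proof}
Give $\eta$ a Hermitian metric. Since $g^*\eta\cong\eta$ for all $g$, the unitary lifts of elements of $E$ form an extension of $E$ by $\Gamma=\map(M,S^1)$. By Lemma~\ref{H1}, the map $H^2(E;\Gamma^E)\to H^2(E;\Gamma)$ is onto. So we can choose lifts $\tilde g$ which, together with $\Gamma^E$, form a central extension of $E$ by $\Gamma^E$.

The commutator $\kappa(g,k)=[\tilde g,\tilde k]\in\Gamma^E$ is alternating and bimultiplicative. Its square is therefore $1$, and it is a constant $\pm1$ since $M$ is connected. Put $f_g=\tilde g^2\in\Gamma^E$ and
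$$\rho(g)=f_g^{-1}\,(\tilde g\otimes\tilde g).$$
This is unchanged when $\tilde g$ is multiplied by an element of $\Gamma^E$. Property (1) follows from $(\tilde g\tilde k)^2=\kappa(g,k)f_gf_k$. Over a point of $M^g$, the lift $\tilde g$ is a scalar with square $f_g$, which gives (2). For (3), use $v\otimes w\mapsto v\otimes\tilde gw$.

Evaluating (1) at a common fixed point of $g$ and $k$ gives $\kappa(g,k)=1$. Finally, an equivariant bundle descends to the orbit space when every isotropy group acts trivially on the corresponding fiber.
\end{proof}

\begin{thm}\label{Isolated}
Suppose that $E\cong C_p\times C_p$ is a subgroup of $G$ with an isolated fixed point, and let $P\subset E$ have order $p$. Then every surface in $M^P$ has nonnegative Euler characteristic, and those which meet $M^E$ are spheres. Moreover $\chi(M)\ge2$.
\end{thm}
\begin{proof}
The last assertion follows from the others, since $P$ can be chosen to fix a surface through the given point.

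Choose $k\in E\setminus P$. It has a fixed point in $F=M^P$, so it preserves every surface $S\subset F$, by Corollary~\ref{Components}(2). It acts nontrivially on $S$, because $K_S$ is cyclic. For odd $p$ the theorem now follows from Lemma~\ref{Surface}(1)--(3).

Let $p=2$. By Lemma~\ref{Circles}, $k$ has a finite number $s$ of fixed points on $S$. So $B=S/\lan k\ran$ is closed, and $\chi(S)=2\chi(B)-s$. Put
$$\bar U_S=H^1(B;\bz)\otimes\bz_2\subset H^1(B;\bz_2),$$
and let $U_S$ be its image in $H^1(S;\bz_2)$. Lemma~\ref{Surface}(1) says that
$$\dim U_S\ge1-\chi(S)/2=1-\chi(B)+s/2.$$
Now $\dim\bar U_S$ is $1-\chi(B)$ if $B$ is nonorientable, and $2-\chi(B)$ if $B$ is orientable. In the latter case $S$ is orientable and $s$ is even. So there are three types of surface:
\begin{itemize}
\item[(a)] $B$ is nonorientable, $s=0$, and $\bar U_S\cong U_S$;
\item[(b)] $B$ is orientable, $s=2$, and $\bar U_S\cong U_S$;
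\item[(c)] $B$ is orientable of positive genus, $s=0$, and $\bar U_S\to U_S$ has a one-dimensional kernel.
\end{itemize}
In each case $\dim U_S=1-\chi(S)/2$. Since $L\subset\bigoplus U_S$ and $\dim L=\frac12\dim H^1(F;\bz_2)$, we get $L=\bigoplus U_S$.

Let $\pi:M\to X=M/E$ be the projection, and let $R$ be the image of $H^1(X;\bz)$ in $\bar U=\bigoplus\bar U_S$. By Lemma~\ref{H1}, $R$ maps onto $L$. So its codimension in $\bar U$ is at most the number $n$ of surfaces of type (c). We claim that $R$ is isotropic for the sum of the cup product forms of the surfaces $B$.

Because $E$ has a fixed point, $H_1(M)\to H_1(X)$ is onto \cite[II.6.3]{Bredon}. The ranks agree, so this map is an isomorphism. Thus $H^2(X)$ is torsion-free, and by transfer $\pi^*$ is injective on it. By Lemma~\ref{Bundles}, each $c\in H^2(M)$ determines a unique $\bar c\in H^2(X)$ with $\pi^*\bar c=2c$. For each $S$ we have
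\begin{equation}\label{Degree}
\lan\bar c,[B]\ran\equiv\lan c,[S]\ran\pmod2.
\end{equation}
In type (b) this follows from $\pi^*\bar c=2c$ by evaluating on the integral fundamental class of $S$. In types (a) and (c), Lemma~\ref{Bundles}(3) identifies the descended bundle over $B$ with the norm of $\eta|_S$, where $c_1(\eta)=c$. Its Chern class is the transfer of $c|_S$, and \eqref{Degree} follows.

Let $x,y\in H^1(X)$. For every $c'\in H^2(M)$, the class $\pi^*(xy)\cdot2c'=\pi^*(xy\bar c')$ is divisible by $|E|=4$. The intersection form is unimodular, so $\pi^*(xy)=2c$ for some $c$, and then $xy=\bar c$. As $(xy)^2=0$, we have $c^2=0$. By \eqref{Degree} and Corollary~\ref{Components}(5),
$$\sum_B\lan xy,[B]\ran\equiv\sum_S\lan c,[S]\ran\equiv\lan c^2,[M]\ran=0\pmod2.$$
This proves the claim.

A form with an isotropic subspace of codimension at most $n$ has rank at most $2n$. Each surface of type (c) contributes twice the genus of $B$ to the rank on $\bar U$. So these surfaces are tori, and the form vanishes on every other $\bar U_S$. In type (b), it follows that $B$ and $S$ are spheres. In type (a), $\bar U_S$ is an isotropic hyperplane in the nondegenerate space $H^1(B;\bz_2)$. That space then has dimension at most two, so $\chi(S)=2\chi(B)\ge0$.
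\end{proof}

\begin{prop}\label{Positive}
Suppose that $\chi(M)>0$, that $P$ has prime order $p$, and that $M^P$ contains a surface $S$ other than a sphere. Then:
\begin{enumerate}
\item $N(P)$ centralizes $P$;
\item every $p$-subgroup of $N(P)$ is abelian of rank at most two;
\item $P$ lies in no subgroup $C_p\times C_p$ of $\ker\Delta$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{Surface}(1), $\chi(S)\le0$, and $M^P$ has another component $F_0$ which is a point or a sphere. By Corollary~\ref{Components}(2), $N(P)$ preserves each surface in $M^P$, and preserves the orientation of each orientable one. So it centralizes $K_S$, which proves (1).

Next, no $k\in N(P)$ acts on $S$ as a reflection. Otherwise $S$ is nonorientable, so $p=2$. At a point of $S\cap M^k$, the element $k$ reflects both the tangent and the normal plane, so $k^2=1$. Lemma~\ref{Circles}, applied to $\lan P,k\ran$, then shows that $k$ has no fixed point on $F_0$. But $k$ fixes $F_0$ if it is a point, by Corollary~\ref{Components}(3), and rotates it if it is a sphere.

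Let $H$ be a $p$-subgroup of $N(P)$. By Lemma~\ref{Surface}(2) and (3), $H/(H\cap K_S)$ is cyclic. Since $H\cap K_S$ is cyclic and central in $H$, this proves (2).

Finally, suppose that $E=P\times\lan k\ran\cong C_p\times C_p$ lies in $\ker\Delta$. By Corollary~\ref{Components}(4), $k$ has a fixed point on $S$. It is neither trivial nor a reflection on $S$, so this point is isolated in $M^E$. Theorem~\ref{Isolated} now says that $S$ is a sphere, a contradiction.
\end{proof}

\section{Groups of rank three}\label{RankThree}

\begin{proof}[Proof of Theorem~\ref{Rank}]
In this proof $H_1(M)$ is arbitrary. Suppose that $E\cong(C_p)^3$ acts. Let $P\subset E$ have order $p$, and let $F=M^P$. By Lemma~\ref{Filtration}, any product of four operators $k-1$, with $k\in E$, annihilates $\ca$. For the same reason,
\begin{equation}\label{Square}
(k-1)^2H^1(F;\bz_p)\subset L.
\end{equation}

\emph{If $k\in E$ preserves one component $F_0$ of $F$, it preserves them all.} Indeed, $\ca=\ca_3\oplus T(F_0)$ and $k$ is trivial on $T(F_0)$. So $(k-1)^2\ca\subset\ca_0$. Every element of $(k-1)\ca$ has zero component in $H^0(F_0;\bz_p)$, and hence $(k-1)^2\ca=0$. Since $p\ge3$, the operator $(k-1)^2$ is nonzero on the span of a free orbit of components. So there is no such orbit.

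Thus all components of $F$ have the same stabilizer $H_P$. If $H_P=P$, then $H^0(F;\bz_p)$ is a free $\bz_p[E/P]$-module. On it $(k-1)^2(k'-1)^2\ne0$ for generators $k,k'$ of $E/P$, which is impossible. So $H_P$ has rank at least two.

\emph{Suppose that $\chi(M)>0$.} Then each $M^P$ contains an isolated point or a sphere. In either case $H_P$ has a fixed point, since a $p$-group acts on a sphere through a cyclic group of rotations. So $H_P$ embeds in $SO(4)$ and has rank exactly two. Choose $P'\not\subset H_P$, and put $P''=H_P\cap H_{P'}$, a group of order $p$. Both $H_P$ and $H_{P'}$ fix points of $M^{P''}$, so both lie in $H_{P''}$. Then $H_{P''}=E$, a contradiction.

\emph{Suppose that $\chi(M)<0$.} Fix $P$ and a surface $S\subset F$ of genus at least two. The group $Q=H_P/P$ is nontrivial and acts effectively on $S$. Define $B$ and $U$ as in Section~\ref{RankTwo}. If there is some $k\notin H_P$, then for each $y\in H^1(S;\bz_p)$ the class $(k-1)^2y\in L$ has component $y$ on $S$. Hence $U=H^1(S;\bz_p)$, contradicting \eqref{Full}. So $Q\cong C_p\times C_p$.

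For $1\ne k\in Q$, let $\pi_k:S\to S_k$ be the quotient by $\lan k\ran$, and let $\gamma_k$ be the genus of $S_k$. On $H^1(S;\bz_p)$ we have
$$(k-1)^{p-1}=1+k+\dots+k^{p-1}=\pi_k^*\circ\pi_{k!},$$
where the transfer $\pi_{k!}$ is adjoint to $\pi_k^*$. By \eqref{Square}, the image of this operator lies in $U$. If $k$ has a fixed point on $S$, then $\pi_k^*$ is injective and $\pi_{k!}$ is onto, so the image is all of $\pi_k^*H^1(S_k;\bz_p)$. If $k$ acts freely, then $\pi_k^*$ has a one-dimensional kernel, so the image has dimension at least $2\gamma_k-2$.

If $Q$ acts freely, then $\dim U=-\chi(B)>0$, while $2\gamma_k-2=-p\chi(B)$ is larger. So some $k\ne1$ has a fixed point. For this $k$, the map $H^1(B;\bz_p)\to H^1(S_k;\bz_p)$ is onto. Since $S_k\to B$ has degree $p$, all cup products on $H^1(S_k;\bz_p)$ vanish. Hence $S_k$ and $B$ are spheres, and $U=0$.

No element $k\ne1$ can now act freely, for it would have $\gamma_k\le1$, forcing $\chi(S)\ge0$. So $\gamma_k=0$ for every $k\ne1$, and no such $k$ fixes a nonzero vector of $H^1(S;\bc)$. This is impossible, because every character of $Q$ has a nontrivial kernel.
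\end{proof}

The prime $2$ needs the hypothesis on $H_1(M)$, since $(C_2)^4$ acts on $S^4$ preserving orientation.

\begin{thm}\label{TwoRank}
If $\chi(M)>0$, then $G$ has no subgroup $E\cong(C_2)^3$.
\end{thm}
\begin{proof}
Suppose that it does. By Proposition~\ref{Positive}(2), every surface fixed by an involution in $E$ is a sphere. So $r(P)=b_1>0$ for every $P\subset E$ of order two, by Proposition~\ref{Lagrangian}(1). Thus $\Delta$ is injective on $E$, and $b_1b_2\ge3$. As $b_2\ge2b_1-1$, it follows that $b_2\ge3$.

Choose line bundles whose Chern classes form a basis of $H^2(M)$, and apply Lemma~\ref{Bundles} to each. Tensor products of distinct members of this basis inherit data $(\kappa,\rho)$ satisfying (1) and (2) of that lemma. Their Chern classes $c$ represent the elements of $H^2(M;\bz_2)$. We obtain a linear map $c\mapsto\kappa_c$ from $H^2(M;\bz_2)$ to the three-dimensional space of alternating forms on $E$.

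If $\kappa_c$ and $\kappa_{c'}$ are trivial, then $2c$ and $2c'$ come from $X=M/E$, so $4cc'$ is divisible by $8$. Thus the kernel of our map is isotropic, and its image has dimension at least $b_2/2>1$. The forms which are trivial on two distinct subgroups of rank two make up a space of dimension one. Hence at most one subgroup of rank two has a fixed point. Let $V$ be that subgroup, or $V=1$ if there is none.

For $h\in E\setminus V$, the group $E/\lan h\ran$ acts freely on $M^h$. Suppose that $M^h$ contains a sphere. By Corollary~\ref{Components}(2), its orbit has at most two members, so some nontrivial element of $E/\lan h\ran$ preserves it. That element reverses its orientation, so the sphere is all of $M^h$. But a group of order four cannot act freely on a sphere. Hence $M^h$ is finite, of order divisible by four. It follows that $\chi(M)\ge4$ and $b_2\ge4$, and that $Z=\bigcup_{h\notin V}M^h$ is finite.

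Since $b_2>3$, there is a class $c$, nonzero mod $2$, with $\kappa_c$ trivial. Then $2c$ comes from $H^2(X)$. Because $Z$ is finite, it even comes from $H^2_c((M\setminus Z)/E)$.

Let $c'$ be any of our classes, with data $(\kappa,\rho)$. Extend a basis of $V$ to a basis $e_1,e_2,e_3$ of $E$, and put
$$q(e_1^{t_1}e_2^{t_2}e_3^{t_3})=\prod_{i<j}\kappa(e_i,e_j)^{t_it_j}.$$
Then $q(gk)=\kappa(g,k)q(g)q(k)$, so $g\mapsto q(g)\rho(g)$ is an action of $E$. Also $q=1$ on $V$, since $V$ has a fixed point. Every isotropy group outside $Z$ lies in $V$, so it acts trivially on the fiber. Hence the restriction of $2c'$ to $M\setminus Z$ comes from $H^2((M\setminus Z)/E)$.

The product $4cc'$ therefore comes from $H^4_c((M\setminus Z)/E)$, and so it is divisible by $8$. Thus $cc'$ is even for every $c'$, contradicting unimodularity.
\end{proof}

\section{Nonabelian groups}\label{Nonabelian}

\begin{thm}\label{Abelian}
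If $\chi(M)>0$, then $G$ is abelian.
\end{thm}
\begin{proof}
Otherwise we may assume that $G$ is nonabelian and that all its proper subgroups are abelian. Such a group is solvable~\cite{MillerMoreno}, so $G'$ is abelian and nontrivial. If $P\subset G'$ has prime order $p$, then $r(P)=0$. So $H^1(M^P;\bz_p)\ne0$, and Proposition~\ref{Positive} applies to $P$.

By part (3) of that proposition, $G'$ is cyclic, so $P$ is normal in $G$. By (1) and (2), $P$ is central and a Sylow $p$-subgroup $H$ is abelian. On the central subgroup $P$, the transfer $G\to H$ is the map $h\mapsto h^{[G:H]}$, which is injective. But the transfer kills $G'$.
\end{proof}

Now let $\chi(M)<0$. Call a surface \emph{hyperbolic} if its Euler characteristic is negative. By the Lefschetz theorem, every $g\ne1$ fixes a hyperbolic surface pointwise. Corollary~\ref{Components}(2) and Lemma~\ref{Surface}(2) and (4) give
\begin{equation}\label{Index}
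[N(P):K_S]\le2\quad\text{for $P$ of prime order and $S\subset M^P$ hyperbolic.}
\end{equation}
Below, $C_2\times C_2$ counts as a dihedral group.

\begin{lem}\label{Normalizer}
With $P$ and $S$ as in \eqref{Index}, the group $N=N(P)$ is either cyclic, or dihedral with rotation subgroup $K=K_S$.
\end{lem}
\begin{proof}
Suppose that $N$ is not cyclic, so that $[N:K]=2$. It suffices to show that every $k\in N\setminus K$ is an involution. If $k^2\ne1$, choose $P'\subset\lan k^2\ran\subset K$ of prime order. It is normal in $N$, and $S\subset M^{P'}$. So $N(P')=N$, by \eqref{Index}.

Let $S'$ be a hyperbolic surface fixed by $k$. Then $S'\subset M^{P'}$, and $K'=K_{S'}$ is a second cyclic subgroup of index two in $N$. Since $K$ is normal and $K'\ne K$, the surface $S'$ is not in the $N$-orbit of $S$. Also $|K|=|K'|>2$, so $S$ is orientable. By Corollary~\ref{Components}(2), $N$ preserves $S$ and its orientation. Hence $K$ is central, and $N$ is abelian.

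If $K$ had a subgroup of odd prime order, Lemma~\ref{Surface}(2) for that subgroup would be violated. So $N\cong C_{2^n}\times C_2$ with $n\ge2$. Let $k_0$ generate the second factor. Then $\lan k_0\ran$ is a maximal cyclic subgroup of $N$, of index at least four. But $N\subset N(\lan k_0\ran)$, and by \eqref{Index} the latter has a cyclic subgroup of index at most two containing $k_0$. This is a contradiction.
\end{proof}

\begin{thm}\label{Rotation}
If $\chi(M)<0$, then $G$ is isomorphic to a subgroup of $SO(3)$.
\end{thm}
\begin{proof}
We follow the classical count for finite rotation groups. By Lemma~\ref{Normalizer}, each subgroup $P$ of prime order lies in a unique maximal cyclic subgroup $C$. The normalizer $N(C)=N(P)$ is either $C$ itself or dihedral of order $2|C|$. In particular, distinct maximal cyclic subgroups intersect trivially.

Assume $G\ne1$. List the orders of representatives $C$ of their conjugacy classes as $n_1,\dots,n_m$, entering $|C|$ twice when $N(C)=C$. Counting the nontrivial elements of $G$ gives
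$$2-\frac2{|G|}=\sum_{i=1}^m\Bigl(1-\frac1{n_i}\Bigr),\qquad2\le n_i\le|G|.$$
The solutions are $(n,n)$, $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$, with $|G|=n$, $2n$, $12$, $24$ and $60$ respectively.

In the first case $G$ is cyclic. In the second, a maximal cyclic subgroup has index two, so $G$ is its normalizer and is dihedral. In the third, $G$ has order $12$ and no element of order $6$, so $G\cong A_4$. In the fourth, $G$ has four Sylow $3$-subgroups, with normalizers isomorphic to $S_3$. The kernel of the action on them lies in such a normalizer and contains no element of order $3$. So the kernel is trivial, and $G\cong S_4$. In the last case $G$ has order $60$ and six Sylow $5$-subgroups, so $G\cong A_5$ \cite[\S4.5]{DF}.
\end{proof}

\begin{prop}\label{Betti}
If $\chi(M)<0$ and $G$ is nonabelian, then either $b_2=0$, or $b_2=2$ and $b_1$ is even.
\end{prop}
\begin{proof}
We shall find $P\subset G'$ of prime order such that $M^P$ is either a connected surface, or a pair of surfaces interchanged by $N(P)$. This suffices, because $r(P)=0$. In the first case Proposition~\ref{Lagrangian}(1) gives $b_2=0$. In the second, the surfaces are orientable by Lemma~\ref{Surface}(4), say of genus $\gamma$, and we get $b_2=2$ and $b_1=2\gamma$.

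By Theorem~\ref{Rotation}, $G$ contains either a dihedral group of order $2n\ge6$, or $A_4$. In the dihedral case, let $g$ generate the rotation subgroup, and let $k$ be an element outside it. Choose $P\subset\lan g^2\ran\subset G'$ of prime order, and a surface $S\subset M^g$. Since $k$ does not centralize $K_S$, it either moves $S$ or reverses its orientation. Corollary~\ref{Components}(2) finishes this case.

In the case of $A_4$, its commutator subgroup $V=P\times\lan k\ran\cong C_2\times C_2$ lies in $\ker\Delta$. By Theorem~\ref{Isolated}, $V$ has no isolated fixed point. If $k$ moves a surface in $M^P$, we are done. Otherwise $k$ preserves every surface, and $M^P$ has no isolated points, by Corollary~\ref{Components}(3). Suppose that $M^P$ is disconnected. By Corollary~\ref{Components}(4), each component meets $M^V$, and so contains a fixed circle. This contradicts Lemma~\ref{Circles}.
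\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Examples~\ref{exTorus}, \ref{exCircle} and \ref{exSO3} realize the groups in (1), (2) and (3). The groups in (4) are realized by Example~\ref{exCircle} and by Example~\ref{exKlein} with $j=b_2/2$ and $n=b_1-j$.

Conversely, let $G$ act. If $\chi(M)>0$, then $G$ is abelian of rank at most two, by Theorems~\ref{Abelian}, \ref{Rank} and \ref{TwoRank}. This proves (1), since $b_2\ge2b_1$ means $\chi(M)\ge2$.

If $\chi(M)=1$, a subgroup $E\cong C_p\times C_p$ would have $\chi(M^E)\equiv1\pmod p$. It would then have an isolated fixed point, contrary to Theorem~\ref{Isolated}. So $G$ is cyclic, which proves (2) for $b_2=2b_1-1$.

If $\chi(M)<0$, then $G$ embeds in $SO(3)$, by Theorem~\ref{Rotation}. Outside case (3) it is abelian, by Proposition~\ref{Betti}, so it is cyclic or $C_2\times C_2$. If $G\cong C_2\times C_2$, then $M^G$ consists of circles, by Theorem~\ref{Isolated}. Hence $b_2\equiv\chi(M)\equiv\chi(M^G)=0\pmod2$. This completes (2), (3) and (4).
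\end{proof}

\end{document}
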